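\documentclass[10pt]{iopart}
\usepackage{iopams}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\ep}{\epsilon}
\newcommand{\Tc}{T_{\mathrm{c}}}
\newcommand{\Hc}{H_{\mathrm{c}}}

\begin{document}

\title[Scalar field dark matter across the critical temperature]{Gross--Pitaevskii hydrodynamics of scalar field dark matter across the finite temperature symmetry breaking of a Klein--Gordon field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real scalar field with the one-loop thermal $Z_2$ potential is followed through its phase transition in an expanding Universe. The existing Gross--Pitaevskii and fluid descriptions of scalar field dark matter are expansions in the inverse mass of the particles, so they fail at the critical temperature $\Tc$, where this mass vanishes. Here a description that holds across $\Tc$ is obtained for inhomogeneous fields. The envelope obeys a repulsive Gross--Pitaevskii equation above $\Tc$ and an attractive one below it, and the two are joined at each point of space by the connection formulas of the second Painlev\'e equation. It is proved that the Klein--Gordon field follows this system for times up to a Hubble time, as long as the envelope stays bounded and smooth and a single vacuum is selected. The error is $(\Hc/m)^{1/3}$, up to an arbitrarily small loss in the exponent, where $\Hc$ is the expansion rate at the transition and $m$ is the mass parameter. Madelung's representation then gives an inviscid fluid with explicit junction conditions for its density, velocity and vacuum. Finally, it is shown that density perturbations below the quantum Jeans length are amplified by a Gamow factor that does not depend on their wavenumber.
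\end{abstract}

\section{Introduction}

Explaining the origin of dark matter (DM) and of its inhomogeneities is a central task of cosmology. In scalar field dark matter (SFDM) models the DM is a light spin-zero field, so highly occupied that it behaves as a Bose--Einstein condensate. Most predictions of these models are obtained after replacing the Klein--Gordon (KG) equation by the Gross--Pitaevskii (GP) equation for the slow envelope of the field, or by the equivalent fluid.

Su\'arez and Matos \cite{SM} applied this description to a real field whose $Z_2$ symmetry breaks as the Universe cools. They obtained a generalized Schr\"odinger equation and a fluid with thermal and viscous terms, and they proposed that a condensate forms below the critical temperature $\Tc$. Their envelope is defined with the zero temperature mass, and the state in which the transition leaves the fluid is not determined.

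The fluid description has since been developed considerably. It has been coupled to the Einstein equations \cite{SC}, relativistic corrections have been organized in an effective theory \cite{NGK,SZ}, the pressure and viscosity induced by gravity have been computed \cite{SNK}, and general potentials have been included \cite{MMN}. All these expansions require the particle mass to be large. The rigorous derivations of the nonlinear Schr\"odinger equation in \cite{KSM,MN} also rely on a mass gap. At $\Tc$ the gap closes, so none of these results relates the fluid before the transition to the fluid after it.

For a single oscillator, the slow passage through such a bifurcation is governed by the second Painlev\'e equation \cite{Hab}, whose connection problem was solved by Its and Kapaev \cite{IK,FIKN}. Their formulas have been applied to condensates \cite{IT}. Recently they have been extended to any number of modes coupled through a common mean field \cite{TS,Sin}, a model that has no local spatial interaction. The closest result for a wave equation appears to be that of Glebov, Kiselev and Lazarev \cite{GKL}, who matched two Schr\"odinger envelopes across a resonance with a weak external force. In their problem the mass stays fixed.

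In this work the inhomogeneous KG field of \cite{SM} is reduced, with an error bound, to two GP equations and a nonlinear junction condition at $\Tc$. The connection formulas are taken from \cite{IK}. The new results are the reduction of the field equation to this system, its proof, and its consequences for the fluid. The main difficulty is that the GP coupling diverges as $|T-\Tc|^{-1}$, so that the usual estimates lose a large power of the small parameter.

Section \ref{sec:frame} gives the model and the connection formulas. The main result is stated and proved in section \ref{sec:nls}. The fluid and its perturbations are studied in section \ref{sec:hydro}, the limits of the result are discussed in section \ref{sec:comments}, and section \ref{sec:concl} contains the conclusions.

\section{Theoretical framework}\label{sec:frame}

\subsection{Hypothesis}

The DM is a classical real field $\Phi$ in a flat Friedmann--Lema\^itre--Robertson--Walker Universe, with units $\hbar=c=k_B=1$. As in \cite{SM}, the thermal bath acts only through the one-loop potential. Its mean temperature is $T=\Tc/a$, where the scale factor $a$ is smooth, increasing and equal to one at the transition.

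The only small parameter is
\begin{equation}
\ep=2\Hc/m,
\end{equation}
where $m$ is the mass parameter and $\Hc$ is the Hubble rate at $\Tc$. The field varies on the quantum Jeans length $(m\Hc)^{-1/2}$, in a periodic box whose size is a fixed multiple of this length. Its amplitude is such that self-interaction, quantum pressure and expansion act on the same time scale. Its inhomogeneities are not assumed to be small.

\subsection{The one-loop potential}

Up to a term independent of $\Phi$, the potential is \cite{DJ,SM}
\begin{equation}
V_{\mathrm{T}}=\frac{\lambda}{4}\left(\Phi^2-\frac{m^2}{\lambda}\right)^2+\frac{\lambda}{8}T^2\Phi^2,\qquad \Tc^2=\frac{4m^2}{\lambda},
\end{equation}
and the KG equation is
\begin{equation}
\ddot\Phi+3H\dot\Phi-\frac{\nabla^2\Phi}{a^2}+\left(\frac{\lambda}{4}T^2-m^2+\delta M^2\right)\Phi+\lambda\Phi^3=0 .
\label{KGphys}
\end{equation}
Here $\delta M^2(t,\bi{x})$ is a prescribed perturbation of order $m\Hc$. It can represent an external gravitational potential and the fluctuations of the temperature.

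Let $\eta$ be conformal time, and put
\begin{equation}
\tau=2\Hc(\eta-\eta_{\mathrm{c}}),\qquad \bi{y}=(2m\Hc)^{1/2}\bi{x},\qquad a\Phi=m(2\ep/\lambda)^{1/2}u .
\end{equation}
Equation (\ref{KGphys}) becomes
\begin{equation}
\ep^2u_{\tau\tau}=ru-2\ep u^3+\ep(\Delta-W)u,
\label{KG}
\end{equation}
where $\Delta$ is the Laplacian in $\bi{y}$, $r=a^2-1$ and $W=a^2\delta M^2/(2m\Hc)-\ep a_{\tau\tau}/a$. Note that $r(0)=0$ and $r_\tau(0)=1$. We work on a fixed interval $|\tau|\le\tau_*$, on which $r$ is a fixed function and all derivatives of $W$ are bounded uniformly in $\ep$.

\subsection{The critical layer}

With $\tau=\ep^{2/3}s$ and $u=\ep^{-1/6}U$, the formal limit of (\ref{KG}) is the second Painlev\'e equation
\begin{equation}
U''=sU-2U^3 .
\label{PII}
\end{equation}
Put $\nu=|s|^{1/2}$ and $\gamma=3/2$ for $s<0$, and $\nu=(2s)^{1/2}$ and $\gamma=3$ for $s>0$. Define
\begin{equation}
\Theta=\int_0^s\nu\,\rmd s,\qquad F_s(z)=z\exp(\rmi\gamma|z|^2\ln|s|).
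\end{equation}
For $z_-\in\mathbb{C}$, let $U_{\mathrm{P}}(s;z_-)$ be the real solution of (\ref{PII}) such that
\begin{equation}
U_{\mathrm{P}}=(2/\nu)^{1/2}\,\re[F_s(z_-)\rme^{-\rmi\Theta}]+o(|s|^{-1/4}),\qquad s\to-\infty .
\label{in}
\end{equation}
Write $I_\pm=|z_\pm|^2$, $p=\rme^{-2\pi I_-}$ and
\begin{equation}
\beta=\arg z_-+\frac{3\pi}{4}+\arg\Gamma(\rmi I_-)-3I_-\ln2 .
\label{beta}
\end{equation}
Let $\mathcal{G}$ be the open set where $z_-\ne0$ and $\sin\beta\ne0$.

The published result that we use is the following \cite{IK,FIKN}; see also \cite[section 32.11(iii)]{DLMF}. If $z_-\in\mathcal{G}$, then
\begin{equation}
\fl \sigma U_{\mathrm{P}}=(s/2)^{1/2}+(2/\nu)^{1/2}\,\re[F_s(z_+)\rme^{-\rmi\Theta}]+o(s^{-1/4}),\qquad s\to+\infty,
\label{out}
\end{equation}
where
\begin{eqnarray}
\fl \sigma=\mathrm{sign}(\sin\beta),\qquad I_+=-\frac{1}{4\pi}\ln\left[4p(1-p)\sin^2\beta\right],\label{J1}\\
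\fl \arg z_+=\frac{3\pi}{4}+7I_+\ln2-\arg\Gamma(2\rmi I_+)+\arg\mathcal{C},\qquad \mathcal{C}=p+(1-p)\rme^{2\rmi\beta}.\label{J2}
\end{eqnarray}
This map is denoted by $z_+=\mathcal{J}(z_-)$. Since $\rme^{-4\pi I_+}=1-|\mathcal{C}|^2$, $z_+$ is $\mathcal{C}$ times a smooth factor. Thus $\mathcal{J}$ is smooth on $\mathcal{G}$, including the isolated points where $z_+=0$.

\section{Results}

\subsection{Nonlinear Schr\"odinger equation across the phase transition}\label{sec:nls}

In the two phases define
\begin{eqnarray}
\fl \omega=(-r)^{1/2},\quad V=W,\quad g=\frac{3}{2\omega^2},\quad \xi=u &\qquad (\tau<0),\\
\fl \omega=(2r)^{1/2},\quad V=-2W,\quad g=-\frac{6}{\omega^2},\quad \xi=\sigma u-\left(\frac{r}{2\ep}\right)^{1/2} &\qquad (\tau>0).
\end{eqnarray}
The envelope of the KG field is
\begin{equation}
\mathcal{A}=\left(\frac{\omega}{2}\right)^{1/2}\left(\xi+\frac{\rmi\ep}{\omega}\xi_\tau\right)\exp\left(\frac{\rmi}{\ep}\int_0^\tau\omega\,\rmd\tau\right),
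\end{equation}
and it determines both $u$ and $u_\tau$. It will be compared with the solution of
\begin{eqnarray}
\rmi\psi_\tau=\frac{1}{2\omega}(-\Delta+V)\psi+g|\psi|^2\psi,\qquad |\tau|\ge\ep^{2/3},\label{GP}\\
\psi(\ep^{2/3},\bi{y})=\mathcal{J}(z_-(\bi{y})),\qquad z_-(\bi{y})=\psi(-\ep^{2/3},\bi{y}).\label{junction}
\end{eqnarray}

We write $X=\Ot(Y)$ if $|X|\le C_\kappa\ep^{-\kappa}Y$ for every $\kappa>0$. For functions of $\bi{y}$ this is meant in every Sobolev norm $H^j$, with constants that may depend on $j$. A family of solutions $\psi$ is called \emph{regular} on an interval if, uniformly on it, $\psi=\Ot(1)$ and $|\psi|\le M$ with $M$ independent of $\ep$. Derivatives are therefore allowed to grow as powers of $\ln(1/\ep)$.

\medskip\noindent{\bf Theorem.} {\it Let $-\tau_*\le\tau_{\rmi}\le-\ep^{2/9}$ and $\ep^{2/9}\le\tau_{\mathrm{f}}\le\tau_*$. Let $\psi$ be a regular solution of (\ref{GP}) on $[\tau_{\rmi},-\ep^{2/3}]$, and let $u$ solve (\ref{KG}) with $\mathcal{A}-\psi=\Ot(\ep^{1/3})$ at $\tau_{\rmi}$. Then the following holds as $\ep\to0$.

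(i) Uniformly for $s$ in any fixed bounded interval,
\begin{equation}
\ep^{1/6}u(\ep^{2/3}s,\bi{y})-U_{\mathrm{P}}(s;z_-(\bi{y}))=\Ot(\ep^{1/3}).
\end{equation}

(ii) Suppose that $z_-$ takes its values in a fixed compact subset of $\mathcal{G}$, so that $\sigma$ is constant in space. Suppose also that the continuation of $\psi$ by (\ref{GP}) and (\ref{junction}) is regular on $[\ep^{2/3},\tau_{\mathrm{f}}]$. Then
\begin{equation}
\mathcal{A}-\psi=\Ot(\ep^{1/3})
\label{main}
\end{equation}
uniformly for $\tau\in[\tau_{\rmi},\tau_{\mathrm{f}}]$ with $|\tau|\ge\ep^{2/9}$.}

\medskip
The proof first treats a KG equation in which only the Laplacian is cut off at high wavenumbers, so that a pointwise normal form loses no derivatives. The cutoff is removed at the end. Below, $\|\cdot\|$ is the $L^2$ norm or the corresponding operator norm. We use repeatedly that, for $j\ge2$, $H^j$ is an algebra embedded in $L^\infty$. In particular, a fixed smooth function of bounded $\Ot(1)$ fields is again $\Ot(1)$.

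\subsubsection{Layer variables and cutoff.}

Put $h=\ep^{1/3}$. Since $r$ has a single simple zero, there is a smooth increasing function $\zeta(\tau)=\tau+O(\tau^2)$ with $\zeta\zeta_\tau^2=r$; this is Liouville's transformation \cite{Olver}. From now on $s=\zeta/h^2$ and $U=(h\zeta_\tau)^{1/2}u$. Equation (\ref{KG}) becomes exactly
\begin{equation}
U''=sU-2bU^3+h(c\Delta-\hat W)U,\qquad |s|\le Ch^{-2}.
\label{E}
\end{equation}
Here $b=\zeta_\tau^{-3}$ and $c=\zeta_\tau^{-2}$ are smooth positive functions of $h^2s$, equal to one at $s=0$. The potential $\hat W$ is $cW$ plus a spatially uniform term of order $\ep$. Also $\omega=h\zeta_\tau\nu$, so that $\ep^{-1}\int_0^\tau\omega\,\rmd\tau=\Theta$.

Let $\Lambda=c\Delta-\hat W$ for $s<0$ and $\Lambda=c\Delta+2\hat W$ for $s>0$. Then (\ref{GP}) reads
\begin{equation}
\psi'=\rmi G|\psi|^2\psi+\frac{\rmi h}{2\nu}\Lambda\psi,\qquad G=\frac{\gamma b}{s},
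\label{GPs}
\end{equation}
up to a term $\Ot(h^4|s|^{-1/2})$ that is smaller than all the errors kept below. The junction is at $s=\pm1+O(h^2)$.

Fix a small $\vartheta>0$ and put $K=h^{-\vartheta}$. Let $\Delta_K$ be $\Delta$ composed with the projection on wavenumbers $|\bi{k}|\le K$, and define $\Lambda_K$ accordingly. Its norm on $H^j$ is $O(K^2)$. Let $U_K$ solve (\ref{E}) with $\Delta_K$ in place of $\Delta$ and with the same initial data as $U$. This is an ordinary differential equation in $H^j$.

\subsubsection{Normal form.}

For $|s|\ge1$ write $U_K=\sigma(U_0+\xi)$, where now $U_0=[(s-h\hat W)/2b]^{1/2}$ for $s>0$, while $U_0=0$ and $\sigma=1$ for $s<0$. Then
\begin{equation}
\fl \xi''+\nu^2\xi+6bU_0\xi^2+2b\xi^3=h\Lambda_K\xi+f,\qquad f=hc\Delta_KU_0-U_0''.
\end{equation}
The amplitude $A=(\nu/2)^{1/2}(\xi+\rmi\xi'/\nu)$ satisfies
\begin{equation}
\fl A'=-\rmi\nu A-\rmi\alpha(A+\bar A)^2-\frac{\rmi b}{2\nu^2}(A+\bar A)^3+\frac{\nu'}{2\nu}\bar A+\frac{\rmi f}{(2\nu)^{1/2}}+\frac{\rmi h}{2\nu}\Lambda_K(A+\bar A),
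\label{A}
\end{equation}
with $\alpha=6bU_0(2\nu)^{-3/2}$. While $A=\Ot(1)$, the envelope $\mathcal{A}$ of $U_K$ equals $A\rme^{\rmi\Theta}+\Ot(h)$.

Say that a coefficient $X(s,\bi{y})$ has order $d$ if there is a constant $X_0$ such that
\begin{equation}
\partial_s^l(X-X_0|s|^d)=O(h|s|^{d+1/2-l})\qquad\mbox{for all }l,
\end{equation}
together with all $\bi{y}$ derivatives. Then $X=O(|s|^d)$, because $h|s|^{1/2}\le C$, and $X_0|s|^d$ is the value of $X$ for the Painlev\'e equation. Orders add in products, and $\partial_s$ lowers them by one. In (\ref{A}), $\nu$ has order $1/2$, $\alpha$ has order $-1/4$, $b/\nu^2$ and $\nu'/\nu$ have order $-1$, and $f\nu^{-1/2}$ has order $-7/4$.

A monomial $XA^j\bar A^l$ with $j-l\ne1$ is removed by adding $XB^j\bar B^l/[\rmi\nu(1-j+l)]$ to the change of variables $A=B+\cdots$. The quadratic terms are thus removed by
\begin{equation}
T_2=\frac{\alpha}{\nu}\left(B^2-2|B|^2-\frac13\bar B^2\right),
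\end{equation}
whose coefficients have order $-3/4$. This produces the cubic term $-2\rmi\alpha(B+\bar B)(T_2+\bar T_2)$. The total coefficient of $|B|^2B$ is
\begin{equation}
-\rmi\left(\frac{3b}{2\nu^2}-\frac{20\alpha^2}{3\nu}\right)=\rmi G+O(hs^{-2}),
\end{equation}
where $20\alpha^2/3\nu=15b/2\nu^2+O(hs^{-2})$ was used for $s>0$. The other cubic terms and the term $\nu'\bar A/2\nu$ are removed by corrections $T_3$ and $T_1$ with coefficients of order $-3/2$.

Take $s_0$ large, independent of $h$. For $|s|\ge s_0$ the map $A=B+T_1+T_2+T_3$ is invertible on $|B|\le M+3$, and its Jacobian is $1+O(|s|^{-3/4})$. Apart from the terms with $\Lambda_K$, the remainder $R(s,\bi{y},B)$ in the equation for $B$ is the inverse Jacobian applied to a polynomial. The coefficients of this polynomial are sums of terms of order at most $-7/4$. Hence $R$ and its derivatives in $\bi{y}$ and $B$ are $O(|s|^{-7/4})$, and they differ from their Painlev\'e values by $O(h|s|^{-5/4})$.

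The last term of (\ref{A}) contributes $(\rmi h/2\nu)\Lambda_K(B+\bar B)+\Ot(hK^2|s|^{-5/4})$. Its part in $\bar B$ is removed by
\begin{equation}
Y=\rme^{\rmi\Theta}\left(B-\frac{h}{4\nu^2}\Lambda_K\bar B\right).
\end{equation}
This change is invertible because $hK^2\ll1$, and the new terms that it generates are $\Ot(hK^2|s|^{-5/4})$. We arrive at
\begin{equation}
Y'=\rmi G|Y|^2Y+\frac{\rmi h}{2\nu}\Lambda_KY+R_0(s,Y)+\Ot(hK^2|s|^{-5/4}),
\label{Y}
\end{equation}
where $R_0$ is the Painlev\'e value of $\rme^{\rmi\Theta}R(s,\bi{y},\rme^{-\rmi\Theta}Y)$. Equation (\ref{Y}) holds in $H^j$ as long as $|Y|\le M+2$ and $\|Y\|_{H^j}=\Ot(1)$.

\subsubsection{The approximate solution.}

For the Painlev\'e equation itself, (\ref{Y}) reduces to
\begin{equation}
Y'=\mathcal{N}(Y)+R_0(s,Y),\qquad \mathcal{N}(Y)=\rmi\gamma|Y|^2Y/s .
\label{Y0}
\end{equation}
The flow of $\mathcal{N}$ is $F_s$, whose inverse is $F_{1/s}$. If $Y=F_s(X)$, the vector field for $X$ and each of its derivatives are bounded by $|s|^{-7/4}$ times a power of $\ln|s|$. These bounds are integrable, so the equation for $X$ can be integrated from $s=\pm\infty$. It follows that every bounded solution has a limit $z$. It also follows that, for $|z|\le M$, there is a unique solution with that limit,
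\begin{equation}
Y_\pm(s;z)=F_s(z)+\Xi(s;z),\qquad \pm s\ge s_0 .
\end{equation}
The function $\Xi$ and each of its $z$ derivatives are bounded by $|s|^{-3/4}$ times a power of $\ln|s|$. We enlarge $s_0$ so that $|\Xi|\le1$.

The solution $Y_-(s;z_-)$ gives $U_{\mathrm{P}}(s;z_-)$. For $z_-\in\mathcal{G}$, (\ref{out}) and (\ref{PII}) give $\xi=O(s^{-1/4})$ and $\xi''=O(s^{3/4})$ as $s\to+\infty$, and interpolation gives $\xi'=O(s^{1/4})$. The amplitude is then bounded, and comparison with (\ref{out}) shows that $U_{\mathrm{P}}$ is represented by $Y_+(s;\mathcal{J}(z_-))$ for $s\ge s_0$. This extends by continuity to the points with $z_+=0$.

Now let $z=z_\pm(\bi{y})$ on the two sides of the transition. By (\ref{GPs}), the $s$ derivative of $F_{1/s}(\psi)$ is $\Ot(h|s|^{-1/2}+h^2)$. Integrating from the junction,
\begin{equation}
\psi-F_s(z)=\Ot(h|s|^{1/2}).
\label{close}
\end{equation}
Our approximate solution is
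\begin{equation}
Y_*=\psi+\Xi(s;z(\bi{y})).
\end{equation}
By (\ref{GPs}) and (\ref{Y0}), its substitution in (\ref{Y}) leaves the terms
\begin{eqnarray*}
b[\mathcal{N}(\psi+\Xi)-\mathcal{N}(\psi)]-[\mathcal{N}(F_s(z)+\Xi)-\mathcal{N}(F_s(z))],\\
R_0(s,\psi+\Xi)-R_0(s,F_s(z)+\Xi),\\
\frac{\rmi h}{2\nu}\left[\Lambda_K\Xi+(\Lambda_K-\Lambda)\psi\right].
\end{eqnarray*}
Each is $\Ot(h|s|^{-5/4})$. For the first two this follows from (\ref{close}), from $\Xi=\Ot(|s|^{-3/4})$ and from $b-1=O(h|s|^{1/2})$. In the third, $(\Lambda_K-\Lambda)\psi$ is smaller than any power of $h$, because all Sobolev norms of $\psi$ are $\Ot(1)$.

\subsubsection{Stability of the envelope.}\label{sec:stab}

Let $e=Y-Y_*$ and $e_\parallel=\re(\bar Y_*e)$. Fix $j\ge2$ and assume provisionally that $\|e\|_{H^j}\le h^{1/2}$. Then
\begin{equation}
e'=\rmi G(|Y_*|^2e+2e_\parallel Y_*)+\frac{\rmi h}{2\nu}\Lambda_Ke+\mathcal{L}e+\mathcal{F},
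\label{e}
\end{equation}
where $\mathcal{L}=O(|s|^{-7/4})$ is the derivative of $R_0$ at $Y_*$. The forcing $\mathcal{F}$ contains the residuals and the terms of higher order in $e$. Its $H^j$ norm is $\Ot(hK^2|s|^{-5/4}+h|s|^{-1})$, whose integral is $\Ot(hK^2)$.

A direct Gronwall estimate would lose a fixed power of $h$, since $\int|G|\,\rmd s$ is of order $\ln(1/h)$. To avoid this, each side of the transition is divided in two regions.

In the inner region $hK^2|s|^{1/2}\le1$, the function $\rho=hK^2|s|^{-1/2}+|s|^{-7/4}$ has a bounded integral. We have $Y_*'=\rmi G|Y_*|^2Y_*+O(\rho)$ pointwise, so the terms with $G$ cancel in the derivative of $e_\parallel$:
\begin{equation}
\fl \|e_\parallel\|'\le C\rho\|e\|+C\|\mathcal{F}\|,\qquad \|e\|'\le\frac{C}{|s|}\|e_\parallel\|+C\rho\|e\|+\|\mathcal{F}\|.
\end{equation}
With $\ell=[\ln(1/h)]^{1/2}$, the norm $N=\|e\|+\ell\|e_\parallel\|$ obeys
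\begin{equation}
N'\le C\left(\frac{1}{\ell|s|}+\ell\rho\right)N+C\ell\|\mathcal{F}\|.
\end{equation}
The total growth factor is at most $\rme^{C\ell}=\Ot(1)$.

In the outer region we use that $\Lambda_K$ is symmetric, which gives $\|e\|'\le C_1|s|^{-1}\|e\|+\|\mathcal{F}\|$. The constant $C_1$ is independent of $\vartheta$ and $j$. In this region $|s|$ changes by a factor of at most $CK^4$.

Let $\varpi(s)$ have logarithmic derivative $C_1/|s|$ in the outer region and be constant in the inner one. We have shown that the $L^2$ propagator of (\ref{e}) from $s'$ to $s$ has norm $\Ot(\varpi(s)/\varpi(s'))$. A spatial derivative of $e$ of order $l$ satisfies the same equation, with an additional forcing of norm $\Ot(|s|^{-1})\|e\|_{H^{l-1}}$. We apply induction on $l$ to $\|e\|_{H^l}/\varpi$, so that the loss due to $\varpi$ occurs only once. On each side this gives
\begin{equation}
\sup\|e\|_{H^j}\le\Ot(K^{4C_1})\left(\|e_{\mathrm{initial}}\|_{H^j}+\int\|\mathcal{F}\|_{H^j}\,\rmd s\right).
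\label{stab}
\end{equation}

For $|\tau|\ge\ep^{2/9}$ we have $|s|^{-3/4}\le Ch$. At such times $\Xi$, $A-B$ and $B\rme^{\rmi\Theta}-Y$ are all $\Ot(hK^2)$. The initial error is therefore $\Ot(hK^2)$, and (\ref{stab}) gives $e=\Ot(hK^{4C_1+2})$ up to $s=-s_0$. By (\ref{close}), $(U_K,U_K')$ agrees there with the Cauchy data of $U_{\mathrm{P}}(s;z_-(\bi{y}))$ to the same accuracy.

On the fixed interval $|s|\le s_0$, the equation for $U_K$ is (\ref{PII}) with a forcing $\Ot(hK^2)$. Gronwall's inequality and the same induction on derivatives keep $U_K-U_{\mathrm{P}}$ and its $s$ derivative of size $\Ot(hK^{4C_1+2})$. No condition on $\beta$ has been used so far.

In case (ii), (\ref{close}) shows that $e(s_0)$ has this size too. A second use of (\ref{stab}) gives
\begin{equation}
e=\Ot(hK^{8C_1+2})
\label{final}
\end{equation}
up to $\tau_{\mathrm{f}}$. If $(8C_1+2)\vartheta<1/2$, this improves the provisional bound, so by continuity $U_K$ exists and the estimates hold throughout. The same $\vartheta$ works for every $j$.

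\subsubsection{Removal of the cutoff.}

The difference $w=U-U_K$ has zero initial data and satisfies
\begin{equation}
\fl w''+(\Omega^2+q)w=hc(\Delta-\Delta_K)U_K-6bU_Kw^2-2bw^3,
\label{w}
\end{equation}
where $\Omega=(\nu^2-hc\Delta)^{1/2}$ and $q=6bU_K^2-s+h\hat W-\nu^2$. All Sobolev norms of $U_K$ are $\Ot(h^{-1})$, so the first term on the right is smaller than any power of $h$. It is enough to show that the linear evolution grows at most as a fixed power of $1/h$.

On $|s|\le s_0$ this is the usual energy estimate. For $|s|\ge s_0$ put $Z=\Omega^{1/2}w+\rmi\Omega^{-1/2}w'$ and $D=\Omega^{-1/2}q\,\Omega^{-1/2}$. The homogeneous equation is
\begin{equation}
Z'=-\rmi\Omega Z+\frac12\Omega'\Omega^{-1}\bar Z-\frac{\rmi}{2}D(Z+\bar Z),
\end{equation}
with $\|\Omega'\Omega^{-1}\|\le C/|s|$. The operator $D$ is real and symmetric. In terms of the bilinear form $(Z_1,Z_2)=\int Z_1Z_2\,\rmd^3y$,
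\begin{equation}
(\|Z\|^2)'=\re[\rmi(Z,DZ)]+O(|s|^{-1})\|Z\|^2.
\label{Z}
\end{equation}
For $s<0$, $q=h\hat W+6bU_K^2=O(|s|^{-1/2})$. Then $\|D\|\le C/|s|$ and the growth is polynomial.

For $s>0$ we have $q=12bU_0\xi+6b\xi^2-2h\hat W$, and the first term is too large for this argument. It is removed by a correction to the energy, in the spirit of Shatah's normal form \cite{Shatah}. Write
\begin{equation}
q=q_1+q_{-1}+O(s^{-1/2}),\qquad q_1=\bar q_{-1}=4\nu\alpha A .
\end{equation}
Since $A$ is bounded, (\ref{A}) gives $q_k=O(s^{1/4})$ and $q_k'+\rmi k\nu q_k=O(1)$ pointwise, for $k=\pm1$. Define $D_k=\Omega^{-1/2}q_k\Omega^{-1/2}$ and
\begin{equation}
N_k=\int_0^\infty\rme^{-x(\Omega+k\nu/2)}D_k\,\rme^{-x(\Omega+k\nu/2)}\,\rmd x .
\end{equation}
The integral converges because $\Omega+k\nu/2\ge\nu/2$. It satisfies
\begin{equation}
\fl \Omega N_k+N_k\Omega+k\nu N_k=D_k,\qquad \|N_k\|\le Cs^{-3/4},\qquad \|N_k'+\rmi k\nu N_k\|\le Cs^{-1}.
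\end{equation}
For the last bound we used $\|D_k'+\rmi k\nu D_k\|\le Cs^{-1/2}$, and that the derivative of each exponential has norm at most $Cs^{-1}\rme^{-x\nu/4}$. Since also $\|N_k\|\,\|D\|\le C/s$,
\begin{equation}
(Z,N_kZ)'=-\rmi(Z,D_kZ)+O(s^{-1})\|Z\|^2 .
\end{equation}
This cancels the large term in (\ref{Z}). The energy
\begin{equation}
E=\|Z\|^2+\re[(Z,N_1Z)+(Z,N_{-1}Z)]
\end{equation}
is comparable to $\|Z\|^2$ when $s_0$ is large, and $|E'|\le CE/s$. The growth is again polynomial.

Each spatial derivative adds a forcing bounded by $h^{-1}$ times a lower norm of $w$, acting during a time $Ch^{-2}$. The propagator in $H^j$ is therefore bounded by $h^{-C_j}$ for some $C_j$. Now assume in (\ref{w}) that $\|Z\|_{H^j}\le h^n$, with $n$ large. The nonlinear terms contribute $O(h^{2n-C_j'})$, with $C_j'$ independent of $n$, and the residual contributes less than any power of $h$. By continuity, $U$ exists on the whole interval, and $w$ and $w'$ are smaller than any power of $h$.

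Thus (i) and (ii) hold with error $\Ot(h^{1-(8C_1+2)\vartheta})$. The solution $u$ does not depend on $\vartheta$, which is arbitrarily small. This proves the theorem.

\subsubsection{Regular solutions.}\label{sec:regular}

Regularity is a condition on the GP system alone. It holds in particular in the following cases, where $0<\kappa\le2/9$:
\begin{enumerate}
\item[(a)] $z_-$ is any fixed smooth function with values in $\mathcal{G}$, and $|\tau|\le\ep^\kappa$;
\item[(b)] $W=\Ot(\ep^\kappa)$, $z_-$ differs from a constant in $\mathcal{G}$ by $\Ot(\ep^\kappa)$, and $|\tau|\le\tau_*$.
\end{enumerate}
To see this, take $Y_*=z\exp(\rmi|z|^2\int G\,\rmd s)$, with the integral starting at the junction. Here $z=z_\pm(\bi{y})$ in case (a), and $z$ is the corresponding constant in case (b). The residual in (\ref{GPs}) has integral $\Ot(\ep^{\kappa/2})$. Estimate (\ref{stab}) with $\mathcal{L}=0$ holds in both directions of time. For small $\vartheta$, the same continuity argument gives a regular solution of the cut-off GP equation close to $Y_*$. Its residual in (\ref{GP}) is smaller than any power of $h$, and the direct Gronwall estimate, which loses only a fixed power, gives a regular solution of (\ref{GP}).

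\subsection{Hydrodynamical representation}\label{sec:hydro}

\subsubsection{The cosmological fluid.}

The physical mass of the particles is $\mu=m\omega/a$ and their number density is $n=\Hc\Tc^2|\psi|^2/a^3$. Where $n>0$, write $\psi=|\psi|\rme^{\rmi S}$ and $\bi{v}=\nabla S/(\mu a)$. The imaginary and real parts of (\ref{GP}) give
\begin{eqnarray}
\fl \dot n+3Hn+\frac1a\nabla\cdot(n\bi{v})=0,\label{cont}\\
\fl \dot{\bi{v}}+\left(H+\frac{\dot\mu}{\mu}\right)\bi{v}+\frac1a(\bi{v}\cdot\nabla)\bi{v}=-\frac{\nabla\delta\mu}{\mu a}-\frac{\nabla P}{\mu an}+\frac{1}{2\mu^2a^3}\nabla\frac{\nabla^2\sqrt n}{\sqrt n},\label{euler}
\end{eqnarray}
with
\begin{eqnarray}
\fl \mu^2=\frac{\lambda}{4}(T^2-\Tc^2),\qquad P=\frac{3\lambda n^2}{8\mu^2},\qquad \delta\mu=\frac{\delta M^2}{2\mu} &\qquad (T>\Tc),\\
\fl \mu^2=\frac{\lambda}{2}(\Tc^2-T^2),\qquad P=-\frac{3\lambda n^2}{2\mu^2},\qquad \delta\mu=-\frac{\delta M^2}{\mu} &\qquad (T<\Tc).
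\end{eqnarray}
A gravitational redshift $\phi$ of the mass term and a temperature fluctuation $\delta T$ correspond to $\delta M^2=2\phi(\lambda T^2/4-m^2)+\lambda T\delta T/2$. In both phases this gives $\delta\mu=\mu\phi+(\rmd\mu/\rmd T)\delta T$. For $T\ll\Tc$ the thermal force reduces to the term $\lambda T\nabla T/(4m^2a)$ found in \cite{SM}. Close to $\Tc$ it is much larger, and it changes sign at the transition.

No viscous stress is needed at the accuracy (\ref{main}). The comoving number of particles is conserved in each phase and changes only at the junction. There (\ref{J1}) gives
\begin{equation}
n_+=-\frac{\Hc\Tc^2}{4\pi}\ln\left[4p(1-p)\sin^2\beta\right],\qquad p=\exp\left(-\frac{2\pi n_-}{\Hc\Tc^2}\right),
\label{jump}
\end{equation}
for the comoving densities $n_\pm$. The angle $\beta$ is given by (\ref{beta}) with $\arg z_-=S_-$, and the outgoing momentum $\mu a\bi{v}$ is the gradient of (\ref{J2}). The outgoing density depends on the incoming phase. Hence the transition converts velocity perturbations into density perturbations at first order.

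\subsubsection{Cosmological implications.}

Part (i) of the theorem holds for arbitrary $z_-$. Together with (\ref{out}), it shows that each point at which $z_-$ stays in a compact subset of $\mathcal{G}$ enters the vacuum $\mathrm{sign}(\sin\beta)$. Domain walls are thus born along the surfaces $\sin\beta=0$.

Suppose that the incoming envelope is independent of $\ep$ and behaves as $\psi_0(\bi{y})\exp(\frac32\rmi|\psi_0|^2\ln|\tau|)$ for $\tau\to0^-$. Then
\begin{equation}
\beta=-|\psi_0|^2\ln(1/\ep)+O(1).
\end{equation}
If $|\psi_0|$ is not constant, both vacua are populated for small enough $\ep$. A condensate without walls requires $|\psi_0|^2$ to be uniform to within an amount of order $1/\ln(1/\ep)$.

Consider now the growth of perturbations for $W=0$ and $I_+>0$. Multiply the homogeneous solution of the broken phase by $1+\delta/2+\rmi S$, where $\delta$ and $S$ have wavenumber $k$ in the variable $\bi{y}$. By section \ref{sec:regular}, perturbations of size $\ep^\kappa$ are covered by the theorem and are larger than its error. Linearizing (\ref{GP}),
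\begin{equation}
\delta_\tau=\frac{k^2}{\omega}S,\qquad S_\tau=\left(\frac{6I_+}{\omega^2}-\frac{k^2}{4\omega}\right)\delta .
\end{equation}
In terms of $\varrho=(k^2/2)\int_0^\tau\rmd\tau/\omega$, this is $\delta_\varrho=2S$ and
\begin{equation}
\delta_{\varrho\varrho}+(1-\mathcal{V})\delta=0,\qquad \mathcal{V}=\frac{24I_+}{k^2\omega}.
\label{pert}
\end{equation}
Take $\ep\to0$ first and then $k\gg1$, that is, wavelengths below the quantum Jeans length. Since $\omega=(2\tau)^{1/2}[1+O(\tau)]$, for bounded $\varrho$ we have $\mathcal{V}=12I_+/\varrho+O(k^{-4})$. Equation (\ref{pert}) becomes the $s$-wave Coulomb equation with Sommerfeld parameter $6I_+$, which does not depend on $k$.

For $\varrho\ge\varrho_1\gg1$, $\mathcal{V}$ is decreasing and of order $1/\varrho_1$ at most. The quantity $\delta_\varrho^2+(1-\mathcal{V})\delta^2$ then changes by a relative amount $O(1/\varrho_1)$. The final amplitude is therefore fixed by the Coulomb problem.

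The regular and irregular Coulomb functions have unit amplitude and are in quadrature at infinity. Near the origin they behave as \cite[chapter 33]{DLMF}
\begin{equation}
\fl \frac{\varrho}{\mathcal{Q}}\qquad\mbox{and}\qquad \mathcal{Q}\left[1+12I_+\varrho\,(\ln2\varrho+\chi-1)\right],\qquad \chi=\re\frac{\Gamma'(1+6\rmi I_+)}{\Gamma(1+6\rmi I_+)}+2\gamma_{\mathrm{E}},
\end{equation}
where $\gamma_{\mathrm{E}}$ is Euler's constant and
\begin{equation}
\mathcal{Q}^2=\frac{\rme^{12\pi I_+}-1}{12\pi I_+},\qquad \rme^{12\pi I_+}=\left[4p(1-p)\sin^2\beta\right]^{-3}.
\label{gamow}
\end{equation}
Let $\delta_0$ and $S_0$ be the perturbations at the junction, where $2\varrho=\sqrt2\,k^2\ep^{1/3}$. Matching there, the density contrast ends up oscillating with an amplitude $\delta_\infty$ given by
\begin{equation}
\fl \delta_\infty^2=\frac{\delta_0^2}{\mathcal{Q}^2}+4\mathcal{Q}^2\left(S_0+6I_+L_k\delta_0\right)^2,\qquad L_k=-\ln(\sqrt2\,k^2\ep^{1/3})-\chi .
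\label{amp}
\end{equation}
Without self-interaction one would have $\delta_\infty^2=\delta_0^2+4S_0^2$. Thus, except for one combination of initial data, these modes are amplified by the Gamow factor $\mathcal{Q}$. For a dilute incoming gas, $I_-\ll1$, this factor grows as $I_-^{-3/2}|\sin\beta|^{-3}$, up to a logarithm.

Growth caused by attractive self-interactions is known for axions of constant mass, where it peaks near the Jeans scale \cite{Arv}. Here it extends to smaller scales because of the singular coupling at $\Tc$. A Schr\"odinger equation with the same singularity appears in the theory of vortex filaments \cite{BV}.

\subsection{Further comments}\label{sec:comments}

The pressure is negative in the broken phase, in agreement with \cite{SM} and with the theory of small oscillations of the $\Phi^4$ model \cite{SK}. The halo mass estimate used in \cite{SM} has the scaling of boson stars supported by repulsion \cite{CSW}, so it does not apply to this phase. Equation (\ref{amp}) does support early growth of small-scale structure, but it does not describe bound halos.

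The theorem concerns the classical equation (\ref{KGphys}). It does not include thermal noise, collisions with the bath or the self-gravity of the field. The one-loop potential is expected to be reliable when the mass scale $m\ep^{1/3}$ of the layer exceeds $\lambda\Tc$, that is, for $\lambda\ll\ep^{2/3}$.

Part (ii) ends when the envelope loses regularity, for example by collapse, and it does not follow the motion of walls. The exponent $1/3$ is the order at which gradients enter (\ref{E}); we have not proved that it is optimal.

\section{Conclusions}\label{sec:concl}

The hydrodynamical representation of the finite temperature KG equation has been extended through the critical temperature, where expansions in the inverse mass fail. The field follows the GP equation (\ref{GP}) in each phase, and the two phases are joined pointwise by (\ref{junction}). For regular envelopes that select one vacuum, the error is $\Ot((\Hc/m)^{1/3})$ over times up to a Hubble time.

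The resulting fluid, (\ref{cont}) and (\ref{euler}), is inviscid at this accuracy. Its pressure and its thermal force change sign at $\Tc$. The incoming density and phase determine the vacuum, the density (\ref{jump}) and the velocity with which it leaves the transition. Perturbations below the Jeans length are then amplified by the factor (\ref{gamow}). These results provide initial conditions for the later gravitational evolution of the condensate.

\end{document}
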